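\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\normal}{\mathcal{N}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\reg}{reg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Testing noise-stable properties with arbitrary tolerance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kothari et al.\ and Neeman showed that Gaussian surface area can be tested
with a number of queries that does not depend on the dimension. Their testers
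tolerate a small amount of error in the input, but they do not estimate its
distance from the class being tested.

We characterize all rotation-invariant classes of sets with bounded Gaussian
surface area (or, more generally, uniform noise stability) that have testers
of this kind. They are exactly the classes that satisfy an invariance principle
for regular polynomials. Moreover, the distance to every such class can be
estimated to arbitrary accuracy with a dimension-free number of queries.
The same holds for noise-stable, permutation-invariant properties of Boolean
functions. These are analogues of the theorems of Alon, Fischer, Newman and
Shapira and of Fischer and Newman for dense graphs. One consequence is a fully
tolerant, dimension-free tester for Gaussian surface area.
\end{abstract}

\section{Introduction}

Suppose that we may ask whether points of our choice belong to an unknown set
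$A\subset\R^n$, but that the number of questions may not grow with $n$. Which
geometric features of $A$ can we determine? Under the Gaussian measure, we can
test whether $A$ is a halfspace~\cite{MORS}, whether it has small surface
area~\cite{KNOW,Neeman}, and whether it has small surface area and depends on
few directions~\cite{DMN19}. Each of these results has its own proof. Our aim
is to find the general rule.

\paragraph{Testing and estimating distance}
We treat two settings together. Each has a probability space
$(\Omega_n,\mu_n)$, a symmetry group $G_n$, and a polynomial $r_n$ whose level
sets are the orbits of $G_n$:
\[
\begin{array}{lllll}
\text{Gaussian:} & \Omega_n=\R^n, & \mu_n=\normal(0,I_n), & G_n=O(n), &
 r_n(x)=(|x|^2-n)/\sqrt{2n};\\[2pt]
\text{Boolean:} & \Omega_n=\{\pm1\}^n, & \mu_n\text{ uniform}, & G_n=S_n, &
 r_n(x)=\sum_i x_i/\sqrt n.
\end{array}
\]
A \emph{property} $\calP$ is a sequence of non-empty sets $\calP_n$ of Borel
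functions $\Omega_n\to\{0,1\}$; we identify sets with their indicators.
It is \emph{invariant} if $\calP_n$ is closed under the action of $G_n$. For
$f:\Omega_n\to[0,1]$, write $\dist(f,\calP)=\inf_{h\in\calP_n}\|f-h\|_1$.

Algorithms query a function $f:\Omega_n\to\{0,1\}$ and must succeed with
probability $2/3$. They may be adaptive and may depend on $n$, and we count
only their queries. A property is \emph{testable} if for every $\epsilon>0$
one can distinguish $f\in\calP_n$ from $\dist(f,\calP)\ge\epsilon$ with a number
of queries independent of $n$. It has a \emph{weakly tolerant} tester if, for
some $\delta(\epsilon)>0$ independent of $n$, the tester also accepts whenever
$\dist(f,\calP)\le\delta(\epsilon)$. This is a mild requirement. For example,
it is automatic for non-adaptive testers in which each query has law
$\mu_n$~\cite{PRR}. Finally, $\calP$ is \emph{estimable} if for every
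$\epsilon>0$ one can compute $\dist(f,\calP)$ to within $\epsilon$ with a number
of queries independent of $n$. This is equivalent to fully tolerant testing.

\paragraph{Other work on testable properties}
For dense graphs, Fischer and Newman~\cite{FN} proved that testable properties
are estimable, and Alon et al.~\cite{AFNS} characterized them; see
also~\cite{BCLSSV}. The corresponding results for affine-invariant properties
over finite fields are due to Hatami and Lovett~\cite{HL} and
Yoshida~\cite{Yoshida}. Blais et al.~\cite{BWY} and Yoshida~\cite{Yoshida}
asked for a characterization in the case of Boolean functions with
permutation symmetry. Without any symmetry, testability does not imply
estimability~\cite{FF}.

In Gaussian space, the most general result that we know of is due to De,
Mossel and Neeman~\cite{DMN21}. They estimate the distance to any
rotation-invariant class of sets that have bounded surface area \emph{and}
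depend on a bounded number of directions. Such a class is totally bounded up
to rotations, so one can search over a net. The class of all sets with bounded
surface area has no such net, and some of its invariant subclasses are not
estimable.

\paragraph{Testability and noise stability}
Let $\calH_{n,d}$ be the span of the Hermite (respectively, Walsh) monomials of
degree $d$ on $\Omega_n$. Let $P_t$ be the usual noise semigroup, which acts on
$\calH_{n,d}$ as $e^{-dt}$, and put $\NS_t(f)=\|f-P_tf\|_1$. We call $\calP$
\emph{stable} if
\[
 \lim_{t\to0}\ \sup_n\sup_{h\in\calP_n}\NS_t(h)=0.
\]
Every class with bounded Gaussian surface area $\gamma^+$ is stable, by
Ledoux's inequality~\cite{Ledoux}:
\begin{equation}\label{eq:ledoux}
 \NS_t(A)\le c_t\,\gamma^+(A),\qquad c_t=\sqrt{2/\pi}\,\arccos(e^{-t}).
\end{equation}
On the cube, the class of halfspaces is stable~\cite{Peres}, as is every class
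with bounded total influence.

Our characterization involves polynomials that do not correlate with products
of simpler ones. For $p\in\calH_{n,d}$ with $d\ge2$, set
\[
 \reg(p)=\sup\{\E[pp'p'']:\ 0<l<d,\ p'\in\calH_{n,l},\ p''\in\calH_{n,d-l},\
 \|p'\|_2=\|p''\|_2=1\}.
\]
Up to normalization, this is the eigenregularity of De and Servedio~\cite{DS}.
For $d=1$, let $\reg(p)$ be zero in the Gaussian setting, and the largest
absolute value of a coefficient of $p$ in the Boolean setting. Note that
$\reg(r_n)$ is of order $n^{-1/2}$. A \emph{$\delta$-frame} on $\Omega_n$ is a
map
\[
 Z=(x_{i_1},\dots,x_{i_b};\,p_0,p_1,\dots,p_k):
 \Omega_n\to\{\pm1\}^b\times\R^{k+1}
\]
in which $i_1,\dots,i_b$ are distinct, $p_0=r_n$, and
\[
 p_j\in\calH_{n,d_j},\quad d_j\ge1,\quad \reg(p_j)\le\delta,\quad
 |\E p_ip_j-1_{i=j}|\le\delta\qquad\text{for all }i,j.
\]
The first $b$ entries are its \emph{bits}; in the Gaussian setting we require
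$b=0$. Its \emph{shape} is $s=(b;d_0,\dots,d_k)$. Let $M_s$ be
$\{\pm1\}^b\times\R^{k+1}$ with the product of the uniform and standard
Gaussian measures. A \emph{template} of shape $s$ is a function $F:M_s\to[0,1]$
that is a finite linear combination of indicators of bounded boxes. It is
\emph{Boolean} if its values lie in $\{0,1\}$.

We will see that every noise-stable function is close to some $F\circ Z$. Our
main result says that a bounded number of queries reveals all of the
information in the template and none of the information in the frame.

\begin{theorem}\label{thm:intro}
In either setting, the following are equivalent for a stable, invariant
property $\calP$.
\begin{enumerate}
\item[(a)] $\calP$ has a weakly tolerant tester.
\item[(b)] $\calP$ is estimable, by a non-adaptive algorithm.
\item[(c)] For every Boolean template $F$ and every $\epsilon>0$ there is a
$\delta>0$ such that
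\[
 |\dist(F\circ Z,\calP)-\dist(F\circ W,\calP)|\le\epsilon
\]
for all $n$ and all $\delta$-frames $Z,W$ on $\Omega_n$ with the shape of $F$.
\end{enumerate}
\end{theorem}

With a transitive symmetry group, we do not even need weak tolerance. We
identify a subset of the sphere $S^{n-1}$ with the cone over it, so that the
definitions above apply. For instance, the subsets whose normalized surface
area is at most a fixed multiple of a hemisphere's form a stable property.

\begin{corollary}\label{cor:transitive}
Let $\calP$ be stable. Suppose that it is either a rotation-invariant property
of subsets of the sphere, or a property of Boolean functions that is invariant
under permuting and negating variables. Then $\calP$ is testable if and only if
it is estimable, if and only if it satisfies (c).
\end{corollary}

\begin{remark}
Stability cannot be removed from Theorem~\ref{thm:intro}, as a variant of an
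example in~\cite{FF} shows. Let $k=k(n)\to\infty$ slowly, and let
$C\subset\F_2^k$ be a linear code of dimension $\lfloor k/2\rfloor$ whose dual
has distance $\Omega(k)$. Divide $\Omega_n$, according to the value of $r_n$,
into $k$ cells of measure $(0.99+o(1))/k$ and $2^k$ cells of measure
$(0.01+o(1))2^{-k}$. For each $w\in C$, put into $\calP_n$ the function that
lists $w$ on the cells of the first kind and its Hadamard encoding on the others.

To test $\calP$, check that $f$ is nearly constant on cells and run the
linearity test of~\cite{BLR}. Then use self-correction to check random bits of
$w$ and random parity constraints of $C$. All queries have bounded densities,
so this tester is weakly tolerant. Now suppose that $f$ lists $w$ on the cells
of the first kind and vanishes elsewhere. Its distance to $\calP$ is at most
$0.01+o(1)$ if $w$ is uniform in $C$, and at least $0.09$ with high probability
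if $w$ is uniform in $\F_2^k$. These cases cannot be distinguished with $o(k)$
queries.
\end{remark}

\paragraph{Surface area and learning}
Sets of bounded Gaussian surface area can be learned agnostically~\cite{KOS},
at a cost that necessarily grows with $n$. Before paying that cost, one would
like to know the error of the best such set. The testers
of~\cite{KNOW,Neeman} only detect whether this error is very close to zero.
Blum and Hu~\cite{BH} estimated the analogous error for unions of intervals on
the line. We can estimate it in every dimension.

\begin{corollary}\label{cor:surface}
For all $S,\eta,\epsilon>0$ there is a $q$ with the following property. For
every $n$ and $\alpha\ge0$, some non-adaptive algorithm with $q$ queries to
$A\subset\R^n$
\begin{itemize}
\item accepts if some $B$ with $\gamma^+(B)\le S$ has $\mu_n(A\Delta B)\le\alpha$;
\item rejects if every $B$ with $\gamma^+(B)\le(1+\eta)S$ has
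$\mu_n(A\Delta B)\ge\alpha+\epsilon$.
\end{itemize}
\end{corollary}

\paragraph{Other applications}
Condition (c) can be used both to build estimators and to rule them out.

\begin{corollary}\label{cor:combine}
If $\calP^1,\dots,\calP^k$ are stable, invariant and estimable, then so is
$\{g(h_1,\dots,h_k):h_i\in\calP^i_n\}$ for every $g:\{0,1\}^k\to\{0,1\}$.
\end{corollary}

For example, Corollaries~\ref{cor:transitive} and~\ref{cor:combine} turn the
halfspace tester of~\cite{MORS}, used as a black box, into a distance estimator
for intersections of $k$ halfspaces on the cube.

In the other direction, Blais et al.~\cite{BWY} conjectured that isomorphism to
a given Boolean function is testable essentially only when the function is
symmetric in all but a bounded number of its variables. This is true for
noise-stable functions and weakly tolerant testers.

\begin{corollary}\label{cor:iso}
Let $\calP_n$ be the $G_n$-orbit of $g_n$. If $\calP$ is stable and has a weakly
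tolerant tester, then for every $\epsilon>0$ there is a $k$ such that each $g_n$
is $\epsilon$-close to a function of $r_n$ and at most $k$ coordinates (in the
Gaussian setting, at most $k$ linear forms).
\end{corollary}

\paragraph{Ingredients and limitations}
We start from the decomposition of a polynomial into regular ones. In Gaussian
space this is due to De and Servedio~\cite{DS}; limiting versions were given by
Herry et al.~\cite{HMP}, Assaad~\cite{Assaad} and Jones~\cite{Jones}.
Section~\ref{sec:frames} follows Jones's ultraproduct formulation and adapts it
to the cube. The two main new steps are Lemma~\ref{lem:orbit}, which shows that
no choice of query points distinguishes two frames, and
Lemma~\ref{lem:transfer}, which shows that functions with the same local
statistics have the same templates. The second step is modelled on the use of
sampling in the theory of graph limits~\cite{BCLSSV,LV}.

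Our proofs use compactness, so they give no explicit query bounds. They also
leave open whether Corollary~\ref{cor:transitive} holds without stability.

\section{Regular polynomials and frames}\label{sec:frames}

In order to cover testers with an approximation factor, such as those for
surface area, we prove a version of Theorem~\ref{thm:intro} for pairs of
properties. Theorem~\ref{thm:intro} is the case $\calP=\calQ$.

\begin{theorem}\label{thm:main}
Let $\calP\subset\calQ$ be stable, invariant properties. The following are
equivalent.
\begin{enumerate}
\item[(a)] For every $\epsilon>0$ there are $q$ and $\delta>0$ such that, for
every $n$, some $q$-query algorithm accepts if $\dist(f,\calP)\le\delta$ and
rejects if $\dist(f,\calQ)\ge\epsilon$.
\item[(b)] For every $\epsilon>0$ there is a $q$ such that, for every $n$, some
non-adaptive $q$-query algorithm outputs a number between
$\dist(f,\calQ)-\epsilon$ and $\dist(f,\calP)+\epsilon$.
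\item[(c)] For every Boolean template $F$ and every $\epsilon>0$ there is a
$\delta>0$ such that $\dist(F\circ W,\calQ)\le\dist(F\circ Z,\calP)+\epsilon$
for all $n$ and all $\delta$-frames $Z,W$ on $\Omega_n$ with the shape of $F$.
\end{enumerate}
\end{theorem}

Clearly (b) implies (a). We prove that (a) implies (c) in
Section~\ref{sec:orbits}, and that (c) implies (b) in
Section~\ref{sec:sampling}.

Let $n$ run over an infinite set of dimensions, on which we fix a non-principal
ultrafilter. We write $\lim$ for the limit along it, and ``for most $n$'' for
membership in it. Any countable collection of such limits are ordinary limits
along a common subsequence, so the usual limit theorems apply. We often
suppress the index $n$.

From now on, a \emph{frame} is a sequence of $\delta_n$-frames of one shape,
defined for most $n$, with $\lim\delta_n=0$. Since $\delta$-frames exist only
when $n\ge\delta^{-2}$, condition (c) is equivalent to requiring
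\begin{equation}\label{eq:c}
 \lim\dist(F\circ W,\calQ)\le\lim\dist(F\circ Z,\calP)
\end{equation}
for every ultrafilter, every Boolean template $F$, and all frames $Z,W$ of its
shape. We define \emph{free} $\delta$-frames and frames by dropping the
requirement $p_0=r_n$; in particular, $d_0$ is then arbitrary.

Let $\calH$ be the Hilbert space of bounded sequences $u_n\in L_2(\mu_n)$, with
inner product $\lim\E u_nv_n$, modulo sequences of norm zero. The spaces
$\calH_{n,d}$ give closed, mutually orthogonal subspaces $\calH_d$. Put
$\calH_{\le d}=\calH_0\oplus\dots\oplus\calH_d$. We will often use
hypercontractivity~\cite{OD}: a polynomial $p$ of degree $d$ in independent
signs and Gaussians satisfies $\|p\|_\ell\le(\ell-1)^{d/2}\|p\|_2$ for
$\ell\ge2$. In particular, multiplication
$\calH_{\le d}\times\calH_{\le d'}\to\calH_{\le d+d'}$ is well-defined and
continuous, and
\[
 \calR_d=\{p\in\calH_d:\lim\reg(p_n)=0\}
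\]
is a linear subspace. The entries $p_0,\dots,p_k$ of a frame form an
orthonormal list of elements of the spaces $\calR_d$. By Gram--Schmidt, any
frame can be extended, by appending entries, so that it includes finitely many
given bits and spans finitely many given elements of these spaces.

Each $\calR_d$ is infinite-dimensional. Indeed, if $B_1,\dots,B_N$ are disjoint
sets of $d$ coordinates, then Cauchy--Schwarz shows that
\begin{equation}\label{eq:block}
 p=N^{-1/2}\sum_{j=1}^N\prod_{i\in B_j}x_i
 \quad\text{has}\quad \|p\|_2=1,\quad \reg(p)\le N^{-1/2}.
\end{equation}
We may take $N=\lfloor\sqrt n\rfloor$ and use any fixed number of copies on
disjoint variables. Hence any frame can be extended to any larger shape.

Next we relate regularity to the central limit theorem. Each
$p\in\calH_{n,d}$ is the projection onto $\calH_{n,d}$ of
$\langle T,x^{\otimes d}\rangle$ for a unique symmetric tensor $T$; on the cube
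we require $T$ to vanish when two indices coincide. We have
$\|p\|_2^2=d!\,|T|^2$. If $p',p''$ have degrees $l,d-l$ and tensors $T',T''$,
then $\E pp'p''=d!\langle T,T'\otimes T''\rangle$. Let $T^{(l)}$ be $T$
flattened into an $n^l\times n^{d-l}$ matrix. It follows that for $d\ge2$, up to
factors depending only on $d$,
\begin{equation}\label{eq:flatten}
 \reg(p)\asymp\max_{0<l<d}\|T^{(l)}\|_{\mathrm{op}}.
\end{equation}

\begin{theorem}[\cite{NP,PT}]\label{thm:fourth}
Consider finitely many sequences of Gaussian polynomials
$p_n\in\calH_{n,d}$, each with its own fixed degree $d\ge1$, whose covariance
matrices converge. Suppose that for each of them, and each $0<l<d$, the matrix
$T^{(l)}(T^{(l)})^{\mathsf T}$ tends to zero in Hilbert--Schmidt norm. Then they
converge jointly in law to the centered Gaussian vector with the limiting
covariance.
\end{theorem}

Call a law $\nu$ on $\Omega_1^q$ \emph{admissible} if all its marginals are
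$\mu_1$ and, in the Gaussian setting, it is jointly Gaussian. Let $\Sigma$ be
its covariance, and let $\Sigma^{\circ d}$ be the entrywise power. A
\emph{$\nu$-configuration} is a tuple of points $X^1,\dots,X^q\in\Omega_n$ for
which the vectors $(X^1_i,\dots,X^q_i)$, $i\le n$, are independent with law
$\nu$. Define a law $\Lambda_\nu$ on $M_s^q$ as follows. The different
coordinates of $M_s$ are independent; the $q$ copies of a bit have law $\nu$;
and the $q$ copies of a real coordinate of degree $d$ have law
$\normal(0,\Sigma^{\circ d})$.

\begin{lemma}\label{lem:product}
If $Z$ is a free frame and $(X^j)$ is a $\nu$-configuration, then
$(Z(X^1),\dots,Z(X^q))$ converges to $\Lambda_\nu$ in law and in all moments.
\end{lemma}

\begin{proof}
The two modes of convergence are equivalent here, since all moments are bounded
and $\Lambda_\nu$ is determined by its moments.

In the Gaussian setting, write $X^j=Ga_j$, where $G$ is a standard Gaussian
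$n\times q$ matrix and the $a_j$ are unit vectors with Gram matrix $\Sigma$. If
$p$ has tensor $T$, then $p(X^j)$, as a polynomial in $G$, has tensor
$T\otimes a_j^{\otimes d}$. This gives the stated covariances. The flattenings
of this tensor have the same operator norms as those of $T$. Since
$\|AA^{\mathsf T}\|_{\mathrm{HS}}\le\|A\|_{\mathrm{op}}\|A\|_{\mathrm{HS}}$, the
claim follows from~\eqref{eq:flatten} and Theorem~\ref{thm:fourth}.

On the cube we use the replacement argument of~\cite{MOO}. Let $I_i$ be the sum
of the squared coefficients of all monomials containing $x_i$ in
$p_0,\dots,p_k$. Then $\sum_iI_i$ is bounded. Also $\lim\max_iI_i=0$: in degree
one this is the definition of $\reg$, and in higher degrees each row of
$T^{(1)}$ has norm at most $\|T^{(1)}\|_{\mathrm{op}}$. We may therefore delete
all monomials that contain a bit of $Z$ without affecting the limit. The bits
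are now independent of the polynomials.

Replace the vectors $(X^j_i)_j$ by $\normal(0,\Sigma)$ vectors, one $i$ at a
time. At step $i$, each $p_l(X^j)$ has the form $A_{lj}+X^j_iB_{lj}$, where
$A_{lj}$ and $B_{lj}$ are independent of the $i$th vector, $\|A_{lj}\|_2=O(1)$
and $\|B_{lj}\|_2^2\le I_i$. Expand a fixed monomial in these quantities. Terms
of order at most two in the $B_{lj}$ keep their expectations. The other terms
contribute $O(I_i^{3/2})$, by H\"older's inequality and hypercontractivity.
Since $\lim\sum_iI_i^{3/2}=0$, we are reduced to the Gaussian case.
\end{proof}

Taking $q=1$, we see that for any free frame $Z$ and any bounded, almost
everywhere continuous functions $F,H$ on $M_s$,
\begin{equation}\label{eq:isometry}
 \lim\|F\circ Z-H\circ Z\|_1=\|F-H\|_1 .
\end{equation}

Call a sequence $u_n:\Omega_n\to[0,1]$ \emph{stable} if its parts of degree
greater than $D$ satisfy $\sup_n\|u_n^{>D}\|_2\to0$ as $D\to\infty$. For Boolean
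$f$,
\begin{equation}\label{eq:tail}
 (1-e^{-tD})\|f^{>D}\|_2\le\NS_t(f)^{1/2}
 \quad\text{and}\quad \|(P_tf)^{>D}\|_2\le e^{-tD}.
\end{equation}
Thus every sequence drawn from a stable property is stable. So is $P_tf_n$, for
fixed $t>0$ and arbitrary Boolean $f_n$.

\begin{lemma}\label{lem:regularity}
Given a frame $Z$, finitely many stable sequences $u^i$, and $\beta>0$, there
are a frame $\tilde Z$ extending $Z$ and templates $F_i$ such that
$\lim\|u^i-F_i\circ\tilde Z\|_1<\beta$. If $u^i$ is Boolean, then $F_i$ may be
taken Boolean.
\end{lemma}

\begin{proof}
Call the elements of $\calR_d$ generators of weight $d$. On the cube, also call
every sequence of coordinates $(x_{i_n})$ a generator of weight one. Let
$V_d\subset\calH_{\le d}$ be the closed span of the products of generators with
total weight at most $d$. We show by induction that $V_d=\calH_{\le d}$; the
case $d=0$ is trivial.

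Let $p\in\calH_{\le d}$ be orthogonal to $V_d$. By induction, $p\in\calH_d$. If
$d\ge2$, induction and continuity of multiplication show that $V_d$ contains
$p'p''$ for all $p'\in\calH_l$, $p''\in\calH_{d-l}$ and $0<l<d$. Choosing
$p'_n,p''_n$ to attain $\reg(p_n)$, we get $p\in\calR_d$. If $d=1$, the same
conclusion is trivial in Gaussian space. On the cube it follows by choosing
$x_{i_n}$ with the largest absolute coefficient in $p_n$. In all cases
$p\in V_d$, and so $p=0$.

By stability, each $u^i$ is within $\beta/4$ in $\calH$ of a polynomial in
finitely many generators. Extend $Z$ to a frame $\tilde Z$ spanning all of
them, so that this polynomial becomes $\Theta_i\circ\tilde Z$. Truncating
$\Theta_i$ to $[0,1]$ does not increase the error. Approximate the truncation
to within $\beta/4$ in $L_1$ by a template $F_i$. Then~\eqref{eq:isometry}
gives $\lim\|u^i-F_i\circ\tilde Z\|_1<\beta/2$. If $u^i$ is Boolean, replacing
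$F_i$ by $1_{\{F_i>1/2\}}$ at most doubles the error.
\end{proof}

\section{Testers and orbits}\label{sec:orbits}

Lemma~\ref{lem:product} says that $\nu$-configurations cannot distinguish two
frames. A tester has more freedom, since it can prescribe all the inner
products of its queries exactly. We now show that this does not help. The idea
is that, after symmetrization in the manner of Minsky and Papert~\cite{MP},
every moment is a polynomial in a bounded number of parameters, and
$\nu$-configurations suffice to identify that polynomial. (For other invariance
principles on orbits of $S_n$, see~\cite{FM}.) A superscript $\circ$ on a frame
or on $\Lambda_\nu$ means that the entry $p_0$ is omitted.

\begin{lemma}\label{lem:orbit}
Let $x^1,\dots,x^q\in\Omega_n$ be sequences of points for which the numbers
$r_n(x^j)$ are bounded, and let $U$ be uniform in $G_n$. There is an admissible
$\nu$, depending only on the points, such that for every frame $Z$ the tuple
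$(Z^\circ(Ux^1),\dots,Z^\circ(Ux^q))$ converges in law to $\Lambda_\nu^\circ$.
\end{lemma}

\begin{proof}
For a tuple $y=(y^1,\dots,y^q)\in\Omega_n^q$, define
\[
 a_j(y)=r_n(y^j),\qquad c_J(y)=\frac1n\sum_{i=1}^n\prod_{j\in J}y^j_i .
\]
Here $J$ ranges over the subsets of $\{1,\dots,q\}$ of size two in the Gaussian
setting, and of size at least two in the Boolean setting. For admissible $\nu$,
let $c_J(\nu)$ be the corresponding mixed moment. Since the $a_j(x)$ are
bounded, $\lim c(x)=c(\nu)$ for an admissible $\nu$. Namely, take the Gaussian
law with covariance $\lim\langle x^j,x^l\rangle/n$ or, on the cube, the limiting
empirical law of the vectors $(x^j_i)_j$.

Fix a monomial $\Phi$ in the entries of the tuple in the statement. By Wick's
formula, there is a polynomial $\omega$ such that
$\int\Phi\,d\Lambda^\circ_{\nu'}=\omega(c(\nu'))$ for every admissible $\nu'$.
The function $y\mapsto\E_U\Phi((Z^\circ(Uy^j))_j)$ is a polynomial of bounded
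degree that is invariant under the diagonal action of $G_n$. It is therefore a
polynomial of bounded degree in the inner products of the $y^j$ (in Gaussian
space), or in the numbers $N_\sigma=\#\{i:(y^j_i)_j=\sigma\}$ for
$\sigma\in\{\pm1\}^q$ (on the cube). These quantities are affine functions of
$(a,c)$. Hence
\[
 \E_U\Phi\big((Z^\circ(Uy^j))_j\big)=K_n(a(y),c(y))
\]
for a polynomial $K_n$ of bounded degree. By the method of moments, it suffices
to show that $K_n(a,c)$ converges coefficientwise to $\omega(c)$.

We first bound the values of $K_n$. If $p$ is an entry of $Z$ and $\ell$ is
fixed, then $\E_Up(Uz)^{2\ell}=w_n(r_n(z))$ for a polynomial $w_n$ of bounded
degree, and $\E w_n(r_n)^2\le\E p^{4\ell}=O(1)$. The moments of $r_n$ converge
to those of a Gaussian, so the Gram matrix of $1,r_n,\dots,r_n^D$ has a positive
definite limit for each $D$. Thus the coefficients of $w_n$ are bounded. By
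H\"older's inequality, $K_n(a(y),c(y))$ is bounded uniformly over all $y$ with
$\max_j|a_j(y)|\le2$.

Next we bound the coefficients of $K_n$. Consider the box where $|a_j|\le1$ and
$|c_J|\le2^{-q-1}$. Each of its points is within $o(1)$ of some
$(a(y),c(y))$. In Gaussian space this is because the prescribed Gram matrix is
diagonally dominant. On the cube, the prescribed counts
\[
 N_\sigma=2^{-q}n\Big(1+n^{-1/2}\sum_ja_j\sigma_j
 +\sum_Jc_J\prod_{j\in J}\sigma_j\Big)
\]
are positive, and rounding them to integers with sum $n$ changes $(a,c)$ by
$O(n^{-1/2})$. Choose finitely many points of the box on which evaluation is
injective for polynomials of the given degree. Evaluation remains uniformly
injective under small perturbations of these points. Therefore the coefficients
of $K_n$ are bounded, and $K=\lim K_n$ exists.

Finally, we identify $K$. Fix $c$ with all $|c_J|\le2^{-q-1}$. It equals
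$c(\nu')$ for an admissible $\nu'$, with covariance $\Sigma$, say. Let $X$ be a
$\nu'$-configuration. Its law is $G_n$-invariant, so for every polynomial
$\psi$,
\[
 \E\big[K_n(a(X),c(X))\,\psi(a(X))\big]
 =\E\big[\Phi\big((Z^\circ(X^j))_j\big)\,\psi(a(X))\big].
\]
We have $c(X)\to c$ in every $L_\ell$ with $\ell<\infty$. By
Lemma~\ref{lem:product}, $a(X)$ converges in moments to
$\bar a\sim\normal(0,\Sigma^{\circ d_0})$, which is independent of the limit of
the remaining entries. Hence
\[
 \E[K(\bar a,c)\psi(\bar a)]=\omega(c)\,\E\psi(\bar a).
\]
The matrix $\Sigma^{\circ d_0}$ is strictly diagonally dominant, so $\bar a$ has
a density. Taking $\psi=K(\cdot,c)-\omega(c)$ gives $K(\cdot,c)=\omega(c)$. This
polynomial identity holds for $c$ in an open set, and hence for all $c$.
\end{proof}

We can now show that (a) implies (c) in Theorem~\ref{thm:main}. The tester says
nothing directly about $F\circ Z$, which may be far from $\calP$. Instead, we
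apply it to a nearest element of $\calP$, rebuilt on the other frame.

Let $F,Z,W$ be as in~\eqref{eq:c}. Fix $\epsilon>0$, and take $q$ and
$\delta\le\epsilon$ from (a). Choose $h_n\in\calP_n$ with
$\|F\circ Z-h_n\|_1\le\dist(F\circ Z,\calP)+1/n$. By
Lemma~\ref{lem:regularity}, there are an extension $\tilde Z$ of $Z$ and a
Boolean template $H$ with $\lim\|h-H\circ\tilde Z\|_1<\delta$. Extend $W$ to a
frame $\tilde W$ of the same shape. We claim that
\begin{equation}\label{eq:close}
 \lim\dist(H\circ\tilde W,\calQ)\le\epsilon .
\end{equation}

Suppose not. By invariance, for most $n$ and all $U\in G_n$, the tester accepts
$H\circ\tilde Z\circ U$ and rejects $H\circ\tilde W\circ U$, each with
probability at least $2/3$. Take $U$ uniform, and fix the tester's coins so that
the two acceptance probabilities differ by at least $1/3$. The resulting
decision tree involves at most $2^q$ points $x^j$. Thus the laws of
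\begin{equation}\label{eq:views}
 \big(H(\tilde Z(Ux^j))\big)_j\quad\text{and}\quad
 \big(H(\tilde W(Ux^j))\big)_j
\end{equation}
are at total variation distance at least $1/3$.

Since $H$ has bounded support, both functions vanish on the orbit of $x^j$ once
$|r_n(x^j)|$ exceeds some constant. We discard such points; the number that
remain is constant for most $n$. For these points, the entry $p_0$ of either
frame equals $r_n(x^j)$. Fixing that argument of $H$ yields one of finitely many
step functions, and hence the same step function $H_j$ for most $n$. Each $H_j$
is almost everywhere continuous. By Lemma~\ref{lem:orbit}, the two laws
in~\eqref{eq:views}, which live on a fixed finite set, have the same limit.
This contradiction proves~\eqref{eq:close}.

By~\eqref{eq:close} and~\eqref{eq:isometry},
\begin{align*}
 \lim\dist(F\circ W,\calQ)
 &\le\lim\|F\circ W-H\circ\tilde W\|_1+\epsilon\\
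 &=\lim\|F\circ Z-H\circ\tilde Z\|_1+\epsilon
 \ \le\ \lim\dist(F\circ Z,\calP)+2\epsilon .
\end{align*}
Since $\epsilon$ was arbitrary, (c) follows.

\section{Sampling and estimation}\label{sec:sampling}

Our estimator looks at the input on a random image of a cube of bounded
dimension $m$. Similar maps are used in junta testing~\cite{FKRSS} and in
dimension reduction for polynomials~\cite{GKR}. They carry structure from high
dimension down to low dimension, and our task is to carry it back up.

Let $m$ be even. We define $\kappa:\{\pm1\}^m\to\{\pm1\}^m$ and a random map
$\phi:\{\pm1\}^m\to\Omega_n$ as follows.
\begin{itemize}
\item In the Gaussian setting, $\kappa(y)=y$ and $\phi(y)=Gy/\sqrt m$, where $G$
is a standard Gaussian $n\times m$ matrix.
\item In the Boolean setting, $\kappa(y)$ is a fixed nearest point to $y$ whose
coordinates sum to zero. We put $\phi(y)_i=\kappa(y)_{\pi(i)}$, where
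$\pi(1),\dots,\pi(n)$ are independent and uniform in $\{1,\dots,m\}$.
\end{itemize}
In both cases, the $2^m$ points $\phi(y)$ form a $\nu$-configuration with
covariance $\langle\kappa(y),\kappa(y')\rangle/m$. In particular, each $\phi(y)$
has law $\mu_n$.

For a shape $s$, let $\xi:\{\pm1\}^m\to M_s$ be the random map with the
following independent entries. Each bit is $y\mapsto y_j$ for a uniformly random
$j$. Each real entry of degree $d$ is
\begin{equation}\label{eq:spin}
 y\mapsto m^{-d/2}\sum_{j_1,\dots,j_d=1}^m
 g_{j_1\dots j_d}\,y_{j_1}\cdots y_{j_d},
\end{equation}
with independent standard Gaussian coefficients. The covariance
of~\eqref{eq:spin} is $(\langle y,y'\rangle/m)^d$. So
Lemma~\ref{lem:product} says that, for fixed $m$ and every frame $Z$ of shape
$s$,
\begin{equation}\label{eq:sample}
 Z\circ\phi\text{ converges in law to }\xi\circ\kappa .
\end{equation}
The limit is itself nearly a frame on the small cube.

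\begin{lemma}\label{lem:spin}
For each shape there are $\delta_m\to0$ such that, with probability at least
$1-\delta_m$, the map $\xi\circ\kappa$ is within $\delta_m$ in $L_2$ of a free
$\delta_m$-frame on $\{\pm1\}^m$.
\end{lemma}

\begin{proof}
The average Hamming distance between $y$ and $\kappa(y)$ is at most
$\sqrt m/2$. The covariance formula, and a direct count for the bits, give
$\E\|\xi\circ\kappa-\xi\|_2^2=O(m^{-1/2})$. Deleting the terms
of~\eqref{eq:spin} with a repeated index changes $\xi$ by $O(1/m)$ in mean
square. It remains to check that the resulting map is a free $o(1)$-frame with
probability $1-o(1)$.

Its bits are distinct with probability $1-O(1/m)$. A real entry of degree $d$
has $\binom md$ independent $\normal(0,d!/m^d)$ coefficients, so these entries
are asymptotically orthonormal by the law of large numbers. If $d=1$, the
largest absolute coefficient tends to zero in probability. If $d\ge2$, every
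proper flattening of the array $m^{-d/2}g$ is a Gaussian matrix with expected
operator norm at most $m^{-d/2}(m^{l/2}+m^{(d-l)/2})\le2m^{-1/2}$. The deletion
changes the array by $o(1)$ in Hilbert--Schmidt norm, and symmetrization is an
average over permutations of the indices. By~\eqref{eq:flatten}, $\reg$ tends
to zero in probability.
\end{proof}

For sequences $u_n,v_n:\Omega_n\to[0,1]$, write $u\sim v$ if, for every even
$m$, the random vectors $(u\circ\phi,r_n\circ\phi)$ and
$(v\circ\phi,r_n\circ\phi)$ have the same limit in law. These limits exist by
tightness.

\begin{lemma}\label{lem:transfer}
Let $u\sim v$ be stable sequences. If $\lim\|u-F\circ Z\|_1<\alpha$ for a
template $F$ and a frame $Z$, then $\lim\|v-F\circ W\|_1<\alpha$ for some frame
$W$ of the same shape.
\end{lemma}

\begin{proof}
Put $\alpha_0=\lim\|u-F\circ Z\|_1$, and fix $\beta>0$ with
$\alpha_0+2\beta<\alpha$. Lemma~\ref{lem:regularity}, applied to the frame
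$(r_n)$, gives a frame $Z'$ and a template $F'$ with
$\lim\|v-F'\circ Z'\|_1<\beta$. We will use small cubes to relate $F$ to $F'$.

Fix $m$. Let $(w,\zeta)$ and $(w',\zeta')$ be the limits in law of
$(u\circ\phi,Z\circ\phi)$ and $(v\circ\phi,Z'\circ\phi)$. Write $\zeta_0$ and
$\zeta_0'$ for the entries that come from $r_n$. Since $u\sim v$, the pairs
$(w,\zeta_0)$ and $(w',\zeta'_0)$ have the same law. We may therefore couple the
two limits so that $w=w'$ and $\zeta_0=\zeta_0'$. Each $\phi(y)$ has law
$\mu_n$ and templates are almost everywhere continuous, so
$\E\|w-F\circ\zeta\|_1=\alpha_0$ and $\E\|w-F'\circ\zeta'\|_1<\beta$. Here the
norms are on $\{\pm1\}^m$. Thus
\[
 \E\|F\circ\zeta-F'\circ\zeta'\|_1\le\alpha_0+\beta .
\]
By~\eqref{eq:sample} and Lemma~\ref{lem:spin}, with probability at least
$1-2\delta_m$ the maps $\zeta,\zeta'$ are within $\delta_m$ of free
$\delta_m$-frames $Y,Y'$. For each large $m$, fix an outcome in this event with
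\begin{equation}\label{eq:outcome}
 \|F\circ\zeta-F'\circ\zeta'\|_1\le\frac{\alpha_0+\beta}{1-2\delta_m}.
\end{equation}

Now let $m\to\infty$ along a non-principal ultrafilter, and apply
Section~\ref{sec:frames} to the cubes $\{\pm1\}^m$. Then $Y$ and $Y'$ are free
frames whose entries $p_0$ agree in $\calH$. Extend $Y$ to a free frame
$\tilde Y$, of shape $\tilde s$, that includes the bits of $Y'$ and spans its
other entries. In $\calH$ we have $Y=L\tilde Y$ and $Y'=L'\tilde Y$. Here $L$
forgets the appended entries. The map $L'$ selects distinct bits, acts on the
real entries of each degree by a matrix with orthonormal rows, and keeps the
entry $p_0$. Both maps are measure-preserving.

By Lemma~\ref{lem:product}, for uniform $y$ the pair $(\zeta(y),\zeta'(y))$
converges in law to $(Lz,L'z)$, where $z$ is a random point of $M_{\tilde s}$.
Hence~\eqref{eq:outcome} gives
\begin{equation}\label{eq:overlay}
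 \|F\circ L-F'\circ L'\|_1\le\alpha_0+\beta .
\end{equation}

This inequality involves no dimension, so we can use it on $\Omega_n$. There is
a frame $\tilde Z$ of shape $\tilde s$ on $\Omega_n$ with $L'\tilde Z=Z'$. To
construct it, complete the matrix of $L'$ in each degree to an orthogonal
matrix $O$, extend $Z'$ by the required number of entries, and apply
$O^{\mathsf T}$; the bits need only be extended and reordered. Row $0$ of $O$
is a standard basis vector, hence so is column $0$, and the entry $p_0$ of
$\tilde Z$ is still $r_n$. Set $W=L\tilde Z$. By~\eqref{eq:isometry}
and~\eqref{eq:overlay},
\[
 \lim\|v-F\circ W\|_1\le\lim\|v-F'\circ Z'\|_1+\|F'\circ L'-F\circ L\|_1
 \le\alpha_0+2\beta<\alpha.\qedhere
\]
\end{proof}

To obtain an algorithm, we reduce to finitely many statistics. For each even
$m$, choose a countable family of bounded Lipschitz functions on
$\R^{2^m}\times\R^{2^m}$ whose integrals determine probability measures. List
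all of these functions as $\Psi_1,\Psi_2,\dots$, and set
\[
 \tau_j(u)=\E\,\Psi_j(u\circ\phi,\,r_n\circ\phi),
\]
using the value of $m$ that belongs to $\Psi_j$.

\begin{lemma}\label{lem:finite}
Assume (c) of Theorem~\ref{thm:main}. For all $t,\epsilon>0$ there is an $N$
with the following property. If $n\ge N$ and $f,g:\Omega_n\to\{0,1\}$ satisfy
$|\tau_j(P_tf)-\tau_j(P_tg)|\le2/N$ for all $j\le N$, then
\[
 \dist(P_tg,\calQ)\le\dist(P_tf,\calP)+\epsilon .
\]
\end{lemma}

\begin{proof}
Otherwise there are counterexamples with $N\to\infty$, in increasing
dimensions. Take an ultrafilter on these dimensions. The sequences $u=P_tf$ and
$v=P_tg$ are stable, and $u\sim v$. Choose $h_n\in\calP_n$ with
$\|u-h_n\|_1\le\dist(u,\calP)+1/n$, and let $\beta=\epsilon/5$.
Lemma~\ref{lem:regularity} gives a frame $Z$, a template $F$ and a Boolean
template $H$ such that
\[
 \lim\|u-F\circ Z\|_1<\beta,\qquad\lim\|h-H\circ Z\|_1<\beta .
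\]
Lemma~\ref{lem:transfer} gives a frame $W$ with $\lim\|v-F\circ W\|_1<\beta$.
Applying~\eqref{eq:c} to $H$, we get $\lim\dist(H\circ W,\calQ)<\beta$. Using
\eqref{eq:isometry} twice,
\[
 \lim\dist(v,\calQ)\le\|F-H\|_1+2\beta\le\lim\dist(u,\calP)+4\beta,
\]
which is a contradiction.
\end{proof}

We are ready to prove that (c) implies (b). Given $\epsilon$, choose $t$ such
that $\NS_t(h)\le\epsilon$ for every $h$ in $\calQ$, and take $N$ from
Lemma~\ref{lem:finite}. For $n\ge N$ we use Algorithm~\ref{alg}.

\begin{algorithm}[ht]
\SetKwInOut{Input}{Input}
\SetKwInOut{Output}{Output}
\Input{query access to $f:\Omega_n\to\{0,1\}$; parameters $t$ and $N$ as above}
\Output{with probability at least $2/3$, a number between
$\dist(f,\calQ)-2\epsilon$ and $\dist(f,\calP)+3\epsilon$}
\BlankLine
For each $j\le N$, compute an estimate $\hat\tau_j$ of $\tau_j(P_tf)$ with error
at most $1/N$\;
Let $\mathcal G$ be the set of Borel $g:\Omega_n\to\{0,1\}$ with
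$|\tau_j(P_tg)-\hat\tau_j|\le1/N$ for all $j\le N$\;
Return $\sup_{g\in\mathcal G}\dist(P_tg,\calQ)$, or $0$ if $\mathcal G$ is empty\;
\caption{estimating distance}\label{alg}
\end{algorithm}

Only the first step makes queries. To estimate $\tau_j(P_tf)$, draw independent
copies of $\phi$, and approximate each value $P_tf(\phi(y))$ by averaging $f$
over independent noisy copies of $\phi(y)$. Since $\Psi_j$ is bounded and
Lipschitz, a number of non-adaptive queries depending only on $N$ makes all $N$
estimates accurate with probability $2/3$.

When they are accurate, $f\in\mathcal G$. By Lemma~\ref{lem:finite}, the output
then lies between $\dist(P_tf,\calQ)$ and $\dist(P_tf,\calP)+\epsilon$. To
remove $P_t$, note that $\|u-h\|_1=\E u+\E h-2\E uh$ whenever $h$ is Boolean and
$0\le u\le1$. Since $P_t$ is self-adjoint and preserves means,
\[
 \big|\,\|P_tf-h\|_1-\|f-h\|_1\big|=2\,|\E f(h-P_th)|\le2\epsilon
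 \qquad\text{for all }h\in\calQ_n .
\]
This proves the guarantee stated in Algorithm~\ref{alg}.

For each of the finitely many $n<N$, the set $\calP_n$ is totally bounded in
$L_1$, by~\eqref{eq:tail}. We estimate the distance from $f$ to each element of
a finite $\epsilon$-net by sampling, and return the smallest estimate. This
suffices because $\calP\subset\calQ$. After rescaling $\epsilon$, the proof of
Theorem~\ref{thm:main} is complete.

\section{Surface area and other applications}

\begin{proof}[Proof of Corollary~\ref{cor:surface}]
Let $\calP$ and $\calQ$ consist of the sets with surface area at most $S$ and
$(1+\eta)S$. Both are invariant, and both are stable by~\eqref{eq:ledoux}. It
suffices to verify (a) of Theorem~\ref{thm:main}, and the tester
of~\cite{KNOW,Neeman} does this.

In detail, \cite[Theorem~2.1]{Neeman} states that for every $A$ with
$\mathcal C^1$ boundary, every $t>0$ and every small $\theta>0$, there is a $B$
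with
\[
 \mu_n(A\Delta B)\le\frac{\NS_t(A)}\theta,\qquad
 \gamma^+(B)\le(1+o_\theta(1))\sqrt{\frac\pi2}\,
 \frac{\NS_t(A)}{\sqrt{e^{2t}-1}},
\]
where $o_\theta(1)$ depends only on $\theta$ and vanishes as $\theta\to0$. Note
that $\arccos(e^{-t})\le\sqrt{e^{2t}-1}$. Choose first $\theta$ and then $t$
small, independently of $n$. Then every $A$ with $\NS_t(A)<(1+\eta/2)c_tS$ has
$\dist(A,\calQ)\le\epsilon/2$. The boundary assumption is removed by
approximating $A$ in measure. On the other hand, if
$\dist(A,\calP)\le\eta c_tS/8$, then $\NS_t(A)\le(1+\eta/4)c_tS$
by~\eqref{eq:ledoux}. Estimating $\NS_t(A)$ from correlated pairs of points
therefore gives the required tester.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:transitive}]
By Theorem~\ref{thm:intro}, it suffices to turn a tester into a weakly tolerant
one. Take a tester for distance $\epsilon/2$, repeated so that its error
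probability is at most $1/20$. Say it makes $q$ queries. For each choice of its
coins, it has at most $2^q$ possible query points.

On the cube, run it on $f\circ U$, where $U$ negates a uniformly random set of
variables. This preserves the distance to $\calP$. Each possible query point
becomes uniform, so changing $f$ on a set of measure $\delta$ changes the
acceptance probability by at most $2^q\delta$.

On the sphere, we build a weakly tolerant Gaussian tester for the corresponding
cones. Let $\theta$ be uniform on $S^{n-1}$, and let $R,R'$ be norms of standard
Gaussian vectors, all independent. Put $D(f)=\Pr(f(R\theta)\ne f(R'\theta))$.
First distinguish $D(f)\le\epsilon/40$ from $D(f)\ge\epsilon/20$, with error
probability $1/20$, and reject in the second case. Then draw $R$ and a uniform
$U\in O(n)$, and run the given tester on $\theta\mapsto f(RU\theta)$.

If $f$ is within $\delta$ of a cone in $\calP$, then $D(f)\le2\delta$. Every
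possible query point is Gaussian, so we accept with probability $2/3$ when
$\delta$ is small. Suppose instead that $\dist(f,\calP)\ge\epsilon$ and
$D(f)<\epsilon/20$. By Markov's inequality, with probability $9/10$ over $R$ the
cone defined by $\theta\mapsto f(R\theta)$ is within $\epsilon/2$ of $f$. It is
then $\epsilon/2$-far from $\calP$, so we reject with probability at least
$2/3$ overall.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:combine}]
The combined property $\calP$ is invariant. It is stable because
$\NS_t(g(h_1,\dots,h_k))\le\sum_i\NS_t(h_i)$. We verify~\eqref{eq:c} with
$\calQ=\calP$. Choose $h_i\in\calP^i_n$ so that $g(h_1,\dots,h_k)$ attains
$\dist(F\circ Z,\calP)$ up to $1/n$. For $\beta>0$,
Lemma~\ref{lem:regularity} gives an extension $\tilde Z$ of $Z$ and Boolean
templates $H_i$ with $\lim\|h_i-H_i\circ\tilde Z\|_1<\beta$. Extend $W$ to a
frame $\tilde W$ of the same shape.

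Condition (c) for $\calP^i$ gives $\lim\dist(H_i\circ\tilde W,\calP^i)<\beta$.
So $H=g(H_1,\dots,H_k)$ satisfies $\lim\dist(H\circ\tilde W,\calP)<k\beta$.
By~\eqref{eq:isometry},
\[
 \lim\dist(F\circ W,\calP)\le\lim\|F\circ Z-H\circ\tilde Z\|_1+k\beta
 \le\lim\dist(F\circ Z,\calP)+2k\beta .
\]
Now let $\beta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iso}]
Suppose the conclusion fails for some $\epsilon$. Then there is an increasing
sequence of dimensions along which the least possible $k$ tends to infinity.
Take an ultrafilter on it. By Lemma~\ref{lem:regularity}, there are a Boolean
template $H$ and a frame $Z$ with $\lim\|g_n-H\circ Z\|_1<\epsilon/2$. Let
$\delta$ be given by (c) for $H$ and $\epsilon/2$.

Form $W$, of the same shape as $Z$, from $r_n$, some fixed bits, and
polynomials~\eqref{eq:block} on disjoint variables with a fixed
$N\ge\delta^{-2}$. For large $n$ this is a $\delta$-frame. Its entries other
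than $r_n$ involve a number of coordinates that does not depend on $n$. By (c),
$\dist(H\circ W,\calP)<\epsilon$ for most $n$. Thus $g_n$ is $\epsilon$-close to
$H\circ W\circ U$ for some $U\in G_n$, which is a contradiction.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AFNS} N.~Alon, E.~Fischer, I.~Newman and A.~Shapira. A combinatorial
characterization of the testable graph properties: it's all about regularity.
\emph{SIAM J. Comput.}, 2009.

\bibitem{Assaad} O.~J.~Assaad. Weak limits of multiple Wiener integrals:
representation, extraction, and realization. arXiv:2608.12492, 2026.

\bibitem{BWY} E.~Blais, A.~Weinstein and Y.~Yoshida. Partially symmetric
functions are efficiently isomorphism-testable. \emph{FOCS}, 2012.

\bibitem{BH} A.~Blum and L.~Hu. Active tolerant testing. \emph{COLT}, 2018.

\bibitem{BLR} M.~Blum, M.~Luby and R.~Rubinfeld. Self-testing/correcting with
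applications to numerical problems. \emph{J. Comput. System Sci.}, 1993.

\bibitem{BCLSSV} C.~Borgs, J.~Chayes, L.~Lov\'asz, V.~T.~S\'os, B.~Szegedy and
K.~Vesztergombi. Graph limits and parameter testing. \emph{STOC}, 2006.

\bibitem{DMN19} A.~De, E.~Mossel and J.~Neeman. Is your function
low-dimensional? \emph{COLT}, 2019.

\bibitem{DMN21} A.~De, E.~Mossel and J.~Neeman. Robust testing of
low-dimensional functions. \emph{STOC}, 2021.

\bibitem{DS} A.~De and R.~Servedio. Efficient deterministic approximate counting
for low-degree polynomial threshold functions. \emph{STOC}, 2014.

\bibitem{FM} Y.~Filmus and E.~Mossel. Harmonicity and invariance on slices of
the Boolean cube. \emph{Probab. Theory Related Fields}, 2019.

\bibitem{FF} E.~Fischer and L.~Fortnow. Tolerant versus intolerant testing for
Boolean properties. \emph{Theory of Computing}, 2006.

\bibitem{FKRSS} E.~Fischer, G.~Kindler, D.~Ron, S.~Safra and A.~Samorodnitsky.
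Testing juntas. \emph{J. Comput. System Sci.}, 2004.

\bibitem{FN} E.~Fischer and I.~Newman. Testing versus estimation of graph
properties. \emph{SIAM J. Comput.}, 2007.

\bibitem{GKR} B.~Ghazi, P.~Kamath and P.~Raghavendra. Dimension reduction for
polynomials over Gaussian space and applications. \emph{CCC}, 2018.

\bibitem{HL} H.~Hatami and S.~Lovett. Estimating the distance from testable
affine-invariant properties. \emph{FOCS}, 2013.

\bibitem{HMP} R.~Herry, D.~Malicet and G.~Poly. Limit distributions for
polynomials with independent and identically distributed entries.
arXiv:2412.06749, 2024.

\bibitem{Jones} C.~Jones. Regularity lemma for Gaussian polynomials.
arXiv:2610.16180, 2026.

\bibitem{KOS} A.~Klivans, R.~O'Donnell and R.~Servedio. Learning geometric
concepts via Gaussian surface area. \emph{FOCS}, 2008.

\bibitem{KNOW} P.~Kothari, A.~Nayyeri, R.~O'Donnell and C.~Wu. Testing surface
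area. \emph{SODA}, 2014.

\bibitem{Ledoux} M.~Ledoux. Semigroup proofs of the isoperimetric inequality in
Euclidean and Gauss space. \emph{Bull. Sci. Math.}, 1994.

\bibitem{LV} L.~Lov\'asz and K.~Vesztergombi. Non-deterministic graph property
testing. \emph{Combin. Probab. Comput.}, 2013.

\bibitem{MORS} K.~Matulef, R.~O'Donnell, R.~Rubinfeld and R.~Servedio. Testing
halfspaces. \emph{SIAM J. Comput.}, 2010.

\bibitem{MP} M.~Minsky and S.~Papert. \emph{Perceptrons}. MIT Press, 1969.

\bibitem{MOO} E.~Mossel, R.~O'Donnell and K.~Oleszkiewicz. Noise stability of
functions with low influences: invariance and optimality. \emph{Ann. of Math.},
2010.

\bibitem{Neeman} J.~Neeman. Testing surface area with arbitrary accuracy.
\emph{STOC}, 2014. arXiv:1309.1387.

\bibitem{NP} D.~Nualart and G.~Peccati. Central limit theorems for sequences of
multiple stochastic integrals. \emph{Ann. Probab.}, 2005.

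\bibitem{OD} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge
University Press, 2014.

\bibitem{PRR} M.~Parnas, D.~Ron and R.~Rubinfeld. Tolerant property testing and
distance approximation. \emph{J. Comput. System Sci.}, 2006.

\bibitem{PT} G.~Peccati and C.~Tudor. Gaussian limits for vector-valued multiple
stochastic integrals. \emph{S\'eminaire de Probabilit\'es XXXVIII}, 2005.

\bibitem{Peres} Y.~Peres. Noise stability of weighted majority.
arXiv:math/0412377, 2004.

\bibitem{Yoshida} Y.~Yoshida. A characterization of locally testable
affine-invariant properties via decomposition theorems. \emph{STOC}, 2014.

\end{thebibliography}
\end{document}
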